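# A short proof of the Bauer–Hagger–Vasilevski quantization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Hagger and Vasilevski proved that Toeplitz quantization on a bounded symmetric domain is asymptotically multiplicative for uniformly continuous, possibly unbounded, symbols. We derive this, with explicit constants, from one application of Cauchy–Schwarz and an elementary second-moment bound. The same two lemmas prove their theorem on VMO symbols and extend it from the ball to all bounded symmetric domains, where we also prove the converse.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded symmetric domain in its Harish-Chandra realization, with genus $p$, Jordan triple determinant $h$ and Bergman distance $\beta$. We use the notation of irreducible domains; products are covered in Section 5. Let $v$ be normalized Lebesgue measure. For $\lambda\ge p$, define probability measures
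$$dv_\lambda(z)=c_\lambda\, h(z,z)^{\lambda-p}\,dv(z).$$
Let $P_\lambda$ be the orthogonal projection of $L^2_\lambda=L^2(v_\lambda)$ onto its holomorphic subspace $A^2_\lambda$. The Toeplitz and Hankel operators are
$$T_f^\lambda u=P_\lambda(fu),\qquad H_f^\lambda u=fu-P_\lambda(fu)\qquad (u\in A_\lambda^2,\ fu\in L^2_\lambda).$$
Put $\omega_f(\delta)=\sup\{|f(z)-f(w)|:\beta(z,w)\le\delta\}$. The space $\mathrm{UC}(\Omega)$ consists of all $f$, bounded or not, with $\omega_f(\delta)\to0$ as $\delta\to0$.

We prove the main theorem of Bauer, Hagger and Vasilevski [BHV, Theorem 3.8] in the following form.

**Theorem 1.** *Let $f\in \mathrm{UC}(\Omega)$ and $\lambda\ge4(n+p)$, and put*
$$\varepsilon_\lambda(f)=2\cdot3^n\,\omega_f\big(\sqrt{8np/\lambda}\,\big).$$
*Then $\|H_f^\lambda\|\le\varepsilon_\lambda(f)$, and*
$$\|T_f^\lambda T_g^\lambda-T_{fg}^\lambda\|\le
\begin{cases}\varepsilon_\lambda(f)\,\|g\|_\infty,& g\in L^\infty(\Omega),\\
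\varepsilon_\lambda(f)\,\varepsilon_\lambda(g),& g\in \mathrm{UC}(\Omega).\end{cases}$$
*In particular, all these norms tend to $0$ as $\lambda\to\infty$. The semi-commutator is defined on the whole dense subspace $\{u\in A^2_\lambda: gu,\ fgu\in L^2_\lambda\}$.*

### Previous work

Borthwick, Lesniewski and Upmeier [BLU] obtained the semi-commutator limit for bounded continuous symbols, one of which has compact support. The only proof of the full result that I know is that of [BHV]. It has three stages.

1. It proves $\sqrt\lambda\,\beta(0,z)\le C_\rho h(z,z)^{-\rho\lambda}$ uniformly in $\lambda$. This takes two auxiliary lemmas and a growth estimate of Békollé, Berger, Coburn and Zhu [BBCZ].
2. It bounds Hankel operators with symbols of bounded oscillation. This uses stage 1, a Schur test, and the Faraut–Korányi formula for $c_\lambda$.
3. It approximates $f$ by its Berezin transform, using two results of Bauer and Coburn [BC], and shows that the weighted BMO seminorms of $f$ tend to zero.

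By a further argument, [BHV, Theorem 4.9] treats bounded VMO symbols on the unit ball. Fulsche [F, Section 2] records that the VMO result had not been proved on general bounded symmetric domains, and I know of no later proof.

On Fock space, both results and a VMO converse are due to Bauer, Coburn and Hagger [BCH]. Hu and Virtanen [HV] treat more general Fock weights by $\bar\partial$-methods. On compact manifolds, symbols of low regularity are handled through Bergman kernel asymptotics and off-diagonal estimates [BMMP, Q].

### What is new

The proof of Theorem 1 is contained in Section 3 and uses only the classical formulas of Section 2. It needs no approximation or decomposition of the symbol, no BMO theory, no Forelli–Rudin or $\bar\partial$-estimates, and no formula for $c_\lambda$.

Lemma 2 is a form of Schur's test, and its weight $h^{-\lambda/2}$ already appears in [BHV]. Here the test is arranged so that it requires only a second moment. Lemma 3 bounds that moment using $\cosh^2s\ge1+s^2$ and a dilation.

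The rate in Theorem 1, with an unspecified constant, can also be read off from [BHV, Proposition 3.4]. That shortcut avoids stage 3, but it keeps stages 1 and 2 and their outside inputs. The present proof replaces those as well.

Section 4 is not needed for Theorem 1. It uses the same two lemmas to prove the VMO theorem on every bounded symmetric domain, and adds the converse.

## 2. Classical facts

We use the following standard description of $\Omega$; see [FK, L].

**(A) Kernel.** The reproducing kernel of $A_\lambda^2$ is $h(z,w)^{-\lambda}$. The function $h$ has no zeros on $\Omega\times\Omega$ and satisfies $h(w,z)=\overline{h(z,w)}$, $h(z,0)=1$, and $h(tz,w)=h(z,tw)$ for $0\le t\le1$. Polynomials are dense in $A^2_\lambda$.

**(B) Invariance.** The automorphisms of $\Omega$ act transitively. By the transformation law of the Bergman kernel $h^{-p}$, they preserve $\beta$ and
$$d\mu(z)=h(z,z)^{-p}\,dv(z),\qquad \Delta(z,w)=\frac{h(z,z)\,h(w,w)}{|h(z,w)|^2}.$$

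**(C) Polar decomposition.** Each $z\in\Omega$ has the form $k\sum_j t_je_j$, where $k$ is a linear automorphism, $(e_j)$ is a fixed Jordan frame, and $t_j=\tanh s_j\in[0,1)$. Moreover,
$$h(z,z)=\prod_j(1-t_j^2),\qquad \beta(0,z)^2=p\sum_js_j^2 .$$
The second formula is the distance in the totally geodesic polydisc $\{k\sum\zeta_je_j:|\zeta_j|<1\}$, whose metric is $p\sum|d\zeta_j|^2/(1-|\zeta_j|^2)^2$.

For $\nu\ge p$ and $w\in\Omega$, put
$$d\pi_w^\nu(z)=c_\nu\,\Delta(z,w)^\nu\,d\mu(z).$$
Then $\pi_0^\nu=v_\nu$. By (B), $\pi_w^\nu$ is the image of $v_\nu$ under any automorphism taking $0$ to $w$, so it is a probability measure.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $\lambda=2\nu$ with $\nu\ge p$. Let $F$ be measurable on $\Omega\times\Omega$, with $\int|F(z,w)|^2\,d\pi_w^\nu(z)\le M^2$ for all $w$. Then*
$$Su(z)=\int F(z,w)\,h(z,w)^{-\lambda}\,u(w)\,dv_\lambda(w)$$
*defines an operator on $L^2_\lambda$ of norm at most $(c_{2\nu}/c_\nu)M$.*

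*Proof.* Put $\kappa=c_{2\nu}/c_\nu$ and $U(w)=h(w,w)^\nu|u(w)|$, so that $\|u\|^2=c_\lambda\int U^2d\mu$. Taking absolute values under the integral gives
$$h(z,z)^\nu|Su(z)|\le\kappa\int|F(z,w)|\,U(w)\,d\pi_z^\nu(w).$$
Apply Cauchy–Schwarz for the probability measure $\pi^\nu_z$ and integrate in $z$. Since $\Delta$ is symmetric, $d\pi_z^\nu(w)\,d\mu(z)=d\pi_w^\nu(z)\,d\mu(w)$. Hence
$$\|Su\|^2\le\kappa^2c_\lambda\iint|F(z,w)|^2\,U(w)^2\,d\pi_w^\nu(z)\,d\mu(w)\le\kappa^2M^2\|u\|^2 .$$
The same estimate shows that the integral defining $Su$ converges absolutely almost everywhere. ∎

**Lemma 3.** *If $\nu\ge2(n+p)$ and $w\in\Omega$, then*
$$\frac{c_{2\nu}}{c_\nu}\le3^n,\qquad \int\beta(z,w)^2\,d\pi_w^\nu(z)\le\frac{4np}{\nu}.$$

*Proof.* Let $p<\sigma\le\tau$ and $\theta=(\sigma-p)/(\tau-p)$. Bernoulli's inequality $1-\theta t^2\ge(1-t^2)^\theta$ and (C) give $h(\sqrt\theta z,\sqrt\theta z)\ge h(z,z)^\theta$. Therefore
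$$\frac1{c_\tau}\ge\int_{\sqrt\theta\,\Omega}h(z,z)^{\tau-p}\,dv\ge\theta^n\int_\Omega h(z,z)^{\sigma-p}\,dv=\frac{\theta^n}{c_\sigma}.\tag{1}$$
For $(\sigma,\tau)=(\nu,2\nu)$ we have $\theta\ge1/3$, which proves the first claim.

For the second claim we may take $w=0$, by (B). By (C),
$$\frac1{h(z,z)}=\prod_j\cosh^2s_j\ge1+\sum_js_j^2=1+\frac{\beta(0,z)^2}{p}.\tag{2}$$
Put $m=\nu-1-p$, so that $m\ge\nu/2\ge n$. Integrate (2) and use (1) with $(\sigma,\tau)=(\nu-1,\nu)$:
$$\frac1p\int\beta(0,z)^2\,dv_\nu\le\frac{c_\nu}{c_{\nu-1}}-1\le\Big(1+\frac1m\Big)^n-1\le e^{n/m}-1\le\frac{2n}{m}\le\frac{4n}\nu .\qquad∎$$

*Proof of Theorem 1.* Put $\nu=\lambda/2$ and $\delta=\sqrt{4np/\nu}$, and drop the index $\lambda$ from operators. Cutting a geodesic into arcs of length at most $\delta$ gives
$$|f(z)-f(w)|\le\omega_f(\delta)\,\big(1+\beta(z,w)/\delta\big).\tag{3}$$
(The same inequality at a small scale shows that $\omega_f$ is finite at every scale.)

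By Lemma 3, the right side of (3) has norm at most $2\omega_f(\delta)$ in $L^2(\pi_w^\nu)$. So Lemma 2, with $F(z,w)=f(z)-f(w)$, gives an operator $S_f$ with $\|S_f\|\le\varepsilon_\lambda(f)$. By (A),
$$S_fu=f\,Pu-P(fu)\qquad\text{whenever }u,\ fu\in L^2_\lambda.\tag{4}$$
For holomorphic $u$ the right side is $H_fu$. Thus $\|H_f\|\le\varepsilon_\lambda(f)$.

Now let $u\in A^2_\lambda$ with $gu,\ fgu\in L_\lambda^2$. Applying (4) to $gu$ shows that $fT_gu\in L^2_\lambda$. Hence $T_fT_gu$ is defined, and (4) also applies to $H_gu=gu-T_gu$. Since $PH_gu=0$, it gives
$$S_fH_gu=-P(fH_gu)=T_fT_gu-T_{fg}u .\tag{5}$$
The stated bounds follow, because $\|H_g\|\le\|g\|_\infty$ for bounded $g$ and $\|H_g\|\le\varepsilon_\lambda(g)$ for $g\in\mathrm{UC}(\Omega)$.

Finally, $f$ and $g$ are $O(h(z,z)^{-1/2})$ by (2) and (3). Since $\lambda\ge p+2$, every polynomial is an admissible $u$, so the domain is dense. ∎

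The functions in the common domain used in [BHV] are $O(h(z,z)^{-\rho})$ for an exponent $\rho$ depending only on $\Omega$. That domain is therefore contained in ours for all large $\lambda$.

## 4. VMO symbols on every bounded symmetric domain

Let $E(w,\rho)=\{z:\beta(z,w)<\rho\}$, and let $f_E$ denote the Lebesgue average of $f$ over $E$. As in [BHV], a function $f\in L^\infty(\Omega)$ belongs to $\mathrm{VMO}(\Omega)$ if
$$\eta_f(\rho):=\sup_{w}\frac1{v(E(w,\rho))}\int_{E(w,\rho)}|f-f_{E(w,\rho)}|^2\,dv\longrightarrow0\qquad(\rho\to0).$$

**Theorem 4.** *For $f\in L^\infty(\Omega)$ the following are equivalent, with limits taken as $\lambda\to\infty$.*

1. *$f\in\mathrm{VMO}(\Omega)$.*
2. *$\|H_f^\lambda\|+\|H_{\bar f}^\lambda\|\to0$.*
3. *$\|T_f^\lambda T_g^\lambda-T_{fg}^\lambda\|+\|T_g^\lambda T_f^\lambda-T_{fg}^\lambda\|\to0$ for every $g\in L^\infty(\Omega)\cup\mathrm{UC}(\Omega)$.*

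*Proof.* We show that each of the first two conditions is equivalent to $N_\nu(f)\to0$, where
$$N_\nu(f)=\sup_w\,\inf_{a\in\mathbb C}\|f-a\|_{L^2(\pi_w^\nu)}.$$
The infimum is attained at $a_\nu(w)=\int f\,d\pi_w^\nu$, so $N_\nu$ is the $\mathrm{BMO}^\nu$ seminorm of [BHV].

**Upper bound for Hankel operators.** Apply Lemma 2 with $F(z,w)=f(z)-a_\nu(w)$. For $u\in A^2_{2\nu}$ we get $Su=fu-P(a_\nu u)$, so $H_fu=(I-P)Su$. Hence
$$\|H_f^{2\nu}\|\le3^nN_\nu(f)\qquad(\nu\ge2(n+p)).\tag{6}$$

**Lower bound.** This estimate is of a classical type (compare [BBCZ]). Fix $w$, and let $\mathcal H$ be the holomorphic subspace of $L^2(\pi_w^\lambda)$. The normalized reproducing kernel $k_w$ has no zeros, and $|k_w|^2dv_\lambda=d\pi_w^\lambda$. Therefore
$$\|H^\lambda_fk_w\|=\operatorname{dist}(f,\mathcal H),\qquad \|H^\lambda_{\bar f}k_w\|=\operatorname{dist}(f,\overline{\mathcal H}),$$
where the bar denotes complex conjugation.

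Every integrable holomorphic $G$ satisfies $\int G\,d\pi_w^\lambda=G(w)$. This follows from circular symmetry when $w=0$, and then from (B) in general. So the constants, $\mathcal H_0=\{G\in\mathcal H:G(w)=0\}$ and $\overline{\mathcal H_0}$ are mutually orthogonal.

Write $f=a_\lambda(w)+f_1+f_2+f_3$, with $f_1\in\mathcal H_0$, $f_2\in\overline{\mathcal H_0}$, and $f_3$ orthogonal to all three spaces. The two squared distances add up to
$$\|f_1\|^2+\|f_2\|^2+2\|f_3\|^2\ge\|f-a_\lambda(w)\|^2.$$
Thus
$$N_\lambda(f)^2\le\|H_f^\lambda\|^2+\|H_{\bar f}^\lambda\|^2.\tag{7}$$
Since $N_\nu(\bar f)=N_\nu(f)$, estimates (6) and (7) show that condition 2 is equivalent to $N_\nu(f)\to0$.

**Comparison with averages over balls.** We first check that $h(z,z)/h(w,w)$ lies between two positive constants when $\beta(z,w)\le1$. Take an automorphism $\varphi$ with $\varphi(w)=0$, and put $y=\varphi(z)$ and $x=\varphi(0)$. By (B),
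$$\frac{h(z,z)}{h(w,w)}=\frac{\Delta(y,x)}{\Delta(0,x)}=\frac{h(y,y)}{|h(y,x)|^2}.$$
Since $\beta(0,y)\le1$, we have $y\in t^2\Omega$ for a fixed $t<1$. Now $h(y,x)=h(y/t,tx)$, and $|h|$ lies between positive constants on the relatively compact set $t\Omega\times t\Omega$. This proves the claim.

Fix $R>0$, let $\nu\ge\max(R^2,2(n+p))$, and put $E=E(w,R/\sqrt\nu)$. From $\cosh^2s\le e^{s^2}$, (B) and (C), we get $e^{-R^2}\le\Delta(z,w)^\nu\le1$ for $z\in E$. So the density $q=d\pi_w^\nu/dv$ varies on $E$ by a factor of at most $L=C_\Omega e^{R^2}$. Together with Lemma 3 and Chebyshev's inequality, this gives
$$\frac{\pi_w^\nu(E)}{L\,v(E)}\le q\le\frac{L}{v(E)}\quad\text{on }E,\qquad \pi_w^\nu(\Omega\setminus E)\le\frac{4np}{R^2}.\tag{8}$$
Integrating $|f-f_E|^2$ over $E$ and over its complement, we obtain
$$N_\nu(f)^2\le L\,\eta_f(R/\sqrt\nu)+16np\,\|f\|_\infty^2/R^2 .$$
If $f\in\mathrm{VMO}(\Omega)$, let $\nu\to\infty$ and then $R\to\infty$ to get $N_\nu(f)\to0$.

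Conversely, take $R^2=8np$. Then $\pi_w^\nu(E)\ge1/2$. Since $f_E$ minimizes $\int_E|f-a|^2dv$ over constants $a$, (8) gives
$$\eta_f(R/\sqrt\nu)\le2L\,N_\nu(f)^2.$$
So conditions 1 and 2 are equivalent.

**Semi-commutators.** Identity (5) also holds for a bounded first symbol, with $S_f$ defined by (4) and $\|S_f\|\le2\|f\|_\infty$. It gives
$$T_fT_g-T_{fg}=-H_{\bar f}^*H_g,\qquad T_gT_f-T_{fg}=S_gH_f.$$
For $g\in L^\infty(\Omega)\cup\mathrm{UC}(\Omega)$, the norms $\|H_g\|$ and $\|S_g\|$ stay bounded as $\lambda\to\infty$. Hence 2 implies 3. Taking $g=\bar f$, the two norms in 3 are $\|H_{\bar f}\|^2$ and $\|H_f\|^2$, so 3 implies 2. ∎

## 5. Remarks

**Reducible domains.** For $\Omega=\prod\Omega_i$ with genera $p_i$, put $p=\min p_i$ and $h=\prod h_i^{p_i/p}$, so that $h^{-p}$ is the Bergman kernel. Facts (A) and (B) are unchanged. In (C), one has
$$h(z,z)=\prod_j(1-t_j^2)^{m_j},\qquad \beta(0,z)^2=p\sum_j m_js_j^2,$$
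with exponents $m_j\ge1$. The dilation inequality and the bounds $1+\beta^2/p\le1/h\le e^{\beta^2/p}$ still hold, so all proofs apply as written.

**Sharpness.** For $\beta$-Lipschitz symbols, Theorem 1 gives $\|H_f^\lambda\|=O(\lambda^{-1/2})$. This order cannot be improved. On the unit ball, $f=\bar z_1$ is $\beta$-Lipschitz, and $H_f^\lambda1=\bar z_1$ has norm $\lambda^{-1/2}$.
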